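\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,esint}
\usepackage[left=2.65cm,right=2.65cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\psl}{(-\Delta)^s_p}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\T}{{\rm Tail}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\dv}{{\rm div}}

\title[Stable solutions for $\psl$]{Universal regularity estimates for the stable solutions of fractional $p$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stable solutions of $\psl u=f(u)$, with $f$ non-negative, are shown to satisfy an energy estimate in every dimension, and a H\"older estimate when $N\le ps+2$, or $p\le 2$ and $N<5ps$. The constants do not depend on $f$. In convex domains the estimates hold up to the boundary for minimal solutions, so the extremal solution always has finite energy, and is globally H\"older continuous in the above dimensions. The proofs use domain variations and cover both $1<p\le 2$ and $p>2$.
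\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

\noindent
This paper deals with the stable critical points of the functional
\[J(u)=\frac1p\int_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy-\int_U F(u)\,dx.\]
Throughout, $N\ge2$, $p\in(1,\infty)$, $s\in(0,1)$, $U\subset\R^N$ is bounded and open, and $F$ is a primitive of a continuous function $f:\R\to[0,\infty)$. Critical points with respect to perturbations supported in $U$ are the weak solutions of
\beq\label{eq}
\psl u=f(u)\quad\text{in $U$,}
\eeq
where $\psl$ denotes the fractional $p$-Laplacian. The model case is the Dirichlet problem
\beq\label{bvp}
\begin{cases}
\psl u=\lambda f(u) & \text{in $\Omega$}\\
u=0 & \text{in $\Omega^c$,}
\end{cases}
\eeq
with $\lambda>0$ and a reaction of arbitrarily fast growth, such as $f(u)=e^u$.
\vskip2pt
\noindent
Iannizzotto, Mosconi and Squassina \cite{IMS0,IMS1} estimated the $C^\alpha(\overline\Omega)$ norm of a solution by the $L^\infty$ norm of the right-hand side. The theory has since been extended to the quotient of $u$ and the $s$-th power of the distance from the boundary \cite{IMS2,IM1}, to right-hand sides in $L^q$ \cite{IM2}, and to the gradient of solutions of the homogeneous equation \cite{LOS}. These results take the size of the right-hand side as a datum. Therefore they do not decide whether the minimal solutions of \eqref{bvp} stay bounded as $\lambda$ tends to the largest admissible value. This is the non-local, quasilinear form of a question of Brezis \cite{B}, and it calls for estimates in which stability replaces all information on the size of $f$.
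\vskip2pt
\noindent
For the Laplacian, Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved such estimates in the optimal range $N\le9$. For the $p$-Laplacian, boundedness for $N\le p+2$ in convex domains is due to Castorina and Sanch\'on \cite{CaS}. H\"older estimates for $N<p+4p/(p-1)$ if $p>2$, and for $N<5p$ if $p\le2$, are due to Cabr\'e, Miraglio and Sanch\'on \cite{CMS}. For the fractional Laplacian and convex $f$, after the works of Ros-Oton and Serra \cite{RS} ($N<4s$) and of Cabr\'e and Sanz-Perela \cite{CSP} ($s=1/2$, $N\le4$), the optimal dimensions have recently been reached by Xiao \cite{X}. All these non-local results concern a linear operator. To our knowledge, no estimate of this kind is available for $\psl$ with $p\ne2$.
\vskip2pt
\noindent
Let $u$ be a weak solution of \eqref{eq} which has finite Gagliardo seminorm in $\R^N$ and is bounded in $U$. We call $u$ {\em stable} in $U$ if at least one of the following conditions holds:
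\begin{itemize}[leftmargin=1cm]
\item[(S1)] $u$ is a local minimizer: for every compact $A\subset U$ there is $\eps>0$ such that $J(u+\varphi)\ge J(u)$ for all $\varphi\in W^{s,p}(\R^N)$ supported in $A$ with $\|\varphi\|_\infty\le\eps$;
\item[(S2)] $f\in C^1$, $u\in H^1_{\rm loc}(U)$, and for all bounded measurable $\xi$ with compact support in $U$
\[\int_U f'(u)\xi^2\,dx\le(p-1)\int_{\R^N\times\R^N}\frac{|u(x)-u(y)|^{p-2}(\xi(x)-\xi(y))^2}{|x-y|^{N+ps}}\,dx\,dy.\]
\end{itemize}
In (S2) the right-hand side may be infinite. Its integrand is $0$ where $\xi(x)=\xi(y)$, and $+\infty$ where $p<2$, $u(x)=u(y)$ and $\xi(x)\ne\xi(y)$. The relevant dimensions are
\beq\label{dim}
N\le ps+2,\qquad\text{or}\qquad p\le2\ \text{ and }\ N<5ps.
\eeq
Note that $N=2$ is allowed for all $p$ and $s$. We first state the interior estimates.

\begin{theorem}\label{main}
Let $u$ be stable in $B_2$, and set $T(u)=\int_{\R^N}|u|^p(1+|x|)^{-N-ps}\,dx$. In every dimension,
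\[\int_{B_1}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dy\,dx\le C\,T(u).\]
If \eqref{dim} holds, then also
\[\|u\|_{C^\alpha(\overline B_1)}\le C\,T(u)^\frac1p.\]
The constants $\alpha\in(0,1)$ and $C>0$ depend only on $N$, $p$, $s$.
\end{theorem}

\noindent
For problem \eqref{bvp}, let $\lambda^*$ be the supremum of those $\lambda>0$ for which a bounded weak solution exists.

\begin{theorem}\label{ext}
Let $\Omega$ be a bounded convex domain with a $C^{1,1}$ boundary. Let $f:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing, with $f(t)/t^{p-1}\to\infty$ as $t\to\infty$. Then $0<\lambda^*<\infty$, and for $\lambda\in(0,\lambda^*)$ problem \eqref{bvp} has a least bounded weak solution $u_\lambda$. As $\lambda\uparrow\lambda^*$, $u_\lambda$ increases to a function $u^*$, the extremal solution. Moreover:
\begin{itemize}[leftmargin=0.8cm]
\item[\rm(i)] in every dimension, $u^*\in W^{s,p}_0(\Omega)$ and $u^*$ solves \eqref{bvp} weakly for $\lambda=\lambda^*$;
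\item[\rm(ii)] if \eqref{dim} holds, then $u^*\in C^\alpha(\overline\Omega)$ and, for all $\lambda\in(0,\lambda^*)$,
\[\|u_\lambda\|_{C^\alpha(\overline\Omega)}\le C_\Omega\|u_\lambda\|_{L^p(\Omega)}.\]
\end{itemize}
Here $\alpha\in(0,1)$ depends only on $N,p,s$, and $C_\Omega$ only on $N,p,s,\Omega$.
\end{theorem}

\noindent
The nonlinearity is not required to be convex, and in Theorem \ref{ext} it need not be differentiable. Our general scheme (a radial variation with a critical weight, compactness, and hole filling) comes from \cite{CFRS}. Its ingredients there involve second derivatives of $u$ and have no direct counterpart for $\psl$. We replace them with domain variations, comparing $u$ with the maximum and the minimum of two deformed copies. This device was used for non-local perimeters in \cite{SV,CSV}, and plays the role of the Sternberg--Zumbrun inequality \cite{SZ}. There are three steps:
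\begin{itemize}[leftmargin=0.7cm]
\item[{\bf (a)}] Energy estimate: translations show that $u$ is almost monotone on small scales. Combined with $f\ge0$, this prevents the energy from concentrating on those scales.
\item[{\bf (b)}] H\"older estimate: dilations control the increments $u(2x)-u(x)$, summed over all dyadic annuli. For $N\le ps+2$ this follows from a two-sided pointwise bound on an explicit kernel. For $p\le2$ we use Schoenberg's embedding \cite{Sc} to write the energy as a quadratic one, to which the Caffarelli--Silvestre extension \cite{CS} applies. The ensuing computation parallels the one made for $p=2$ in \cite{CSP}.
\item[{\bf (c)}] Boundary estimate: a reflection argument, in the spirit of \cite{RS}, bounds the reaction near $\partial\Omega$, and the boundary estimate of \cite{IMS0,IMS1} takes over.
\end{itemize}
For $s=1$, the two conditions in \eqref{dim} become those of \cite{CaS} and, for $p\le2$, of \cite{CMS}. We do not claim that \eqref{dim} is optimal. The exact critical dimension for $p\ne2$, and the case of non-convex domains, are left open.

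\section{Preliminary results and notation}\label{sec2}

\noindent
We set $\sigma=ps$, $\kappa=N-\sigma$, $K(x,y)=|x-y|^{-N-\sigma}$, $a^{p-1}=|a|^{p-2}a$, and $\bar v(x,y)=v(x)-v(y)$. Double integrals without a domain are over $\R^N\times\R^N$, and balls without a center are centered at $0$. Constants denoted by $C$ depend only on $N,p,s$, and further dependencies appear as subscripts. We write
\[[u]^p=\iint|\bar u|^pK,\qquad\langle u,\varphi\rangle=\iint\bar u^{p-1}\bar\varphi K,\qquad e(x)=\int_{\R^N}|\bar u(x,y)|^pK(x,y)\,dy.\]
Let $\W=\{u\in L^p_{\rm loc}(\R^N):[u]<\infty\}$, and let $W^{s,p}_0(U)$ be the set of $u\in\W$ vanishing in $U^c$. For $u\in\W$ we have $T(u)<\infty$. The equation $\psl u=g$ holds weakly in $U$ if $\langle u,\varphi\rangle=\int g\varphi$ for all $\varphi\in W^{s,p}_0(U)$, and inequalities are tested with $\varphi\ge0$.
\vskip2pt
\noindent
If $u$ is stable in $B_{r}(x_0)$, then $(u(x_0+r\,\cdot)-c)/M$ is stable in $B_1$ for all $c\in\R$ and $M>0$, with another non-negative reaction. We shall use this invariance freely. We also need the quantities
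\[E(u;r)=\inf_{c\in\R}\,r^\sigma\!\int_{\R^N}\frac{|u(y)-c|^p}{(r+|y|)^{N+\sigma}}\,dy,\qquad\T(u;r)=\Big(r^\sigma\!\int_{B_r^c}\frac{|u(y)|^{p-1}}{|y|^{N+\sigma}}\,dy\Big)^\frac1{p-1}.\]
Clearly $E(u;r/2)\le2^NE(u;r)$. Choosing as $c$ the mean of $u$ in $B_r$ changes $E(u;r)$ at most by a factor $C$, and in particular $\fint_{B_r}|u-c|^p\le CE(u;r)$ for this choice.
\vskip2pt
\noindent
The next two theorems collect the known regularity results that we use. The first is taken from \cite{IMS0,IMS1}.

\begin{theorem}\label{bdd}
{\rm (Bounded reactions)} Let $u,v\in\W$.
\begin{itemize}[leftmargin=0.8cm]
\item[\rm(i)] If $\psl u\le\psl v$ weakly in $U$ and $u\le v$ in $U^c$, then $u\le v$ in $U$.
\item[\rm(ii)] If $u$ and $\psl u$ are bounded in $U$, then $u$ is locally H\"older continuous in $U$.
\item[\rm(iii)] Let $\Omega$ be a bounded $C^{1,1}$ domain, $\delta(x)={\rm dist}(x,\Omega^c)$, and $g\in L^\infty(\Omega)$. The unique weak solution $u\in W^{s,p}_0(\Omega)$ of $\psl u=g$ is continuous, and $|u|\le C_\Omega\|g\|_\infty^{1/(p-1)}\delta^s$.
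\end{itemize}
\end{theorem}

\noindent
The second consists of \cite[Theorem 1.1]{DKP1} and \cite[Theorem 1.2]{DKP2}; see \cite{KKP} for the present function class.

\begin{theorem}\label{sup}
{\rm (Super-solutions)} Let $u\in\W$ satisfy $\psl u\ge0$ weakly in a neighborhood of $\overline B_R$.
\begin{itemize}[leftmargin=0.8cm]
\item[\rm(i)] For all $\eps\in(0,1)$,
\[\sup_{B_{R/2}}u_-\le\eps\,\T(u_-;R/2)+C_\eps\Big(\fint_{B_R}u_-^p\Big)^\frac1p.\]
\item[\rm(ii)] If $u\ge0$ in $B_R$, $r\le R/4$, and $q=\min\{1,p-1\}$, then
\[\Big(\fint_{B_r}u^q\Big)^\frac1q\le C\inf_{B_{2r}}u+C\Big(\frac rR\Big)^\frac\sigma{p-1}\T(u_-;R).\]
\end{itemize}
\end{theorem}

\noindent
Our own tools are based on the following quantity, defined for two functions $v,w$:
\begin{align*}
\Lambda(v,w)(x,y)&=|w(x)-v(y)|^p+|v(x)-w(y)|^p-|\bar v(x,y)|^p-|\bar w(x,y)|^p\\
&=p(p-1)\int_{v(x)}^{w(x)}\!\int_{v(y)}^{w(y)}|a-b|^{p-2}\,db\,da.
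\end{align*}
It has the sign of $(w-v)(x)\,(w-v)(y)$. Distinguishing the two possible signs, we get
\beq\label{lat}
|\bar v|^p+|\bar w|^p-|\overline{v\vee w}|^p-|\overline{v\wedge w}|^p=\Lambda(v,w)_-.
\eeq

\begin{lemma}\label{el}
Let $Y$ be a probability space, $S\subset Y\times Y$ measurable, $v,w\in L^p(Y)$, $c\in\R$, and $M^p=\int_Y(|v-c|^p+|w-c|^p)$. Then for all $\eps>0$
\[\Big(\iint_S|w-v|(x)\,|w-v|(y)\Big)^\frac p2\le\eps M^p+C_\eps\iint_S|\Lambda(v,w)|.\]
\end{lemma}

\begin{proof}
Set $z=|w-v|$. If $p\ge2$, the integral of $|a-b|^{p-2}$ over an interval of length $z(x)$ is at least $z(x)^{p-1}/C$. Hence $C|\Lambda|\ge z(x)^{p-1}z(y)$, and by symmetry $C|\Lambda|\ge(z(x)z(y))^{p/2}$. Jensen's inequality gives the claim.

If $p<2$, set $m=|v-c|+|w-c|\ge z$. Then $C|\Lambda|\ge z(x)z(y)(m(x)+m(y))^{p-2}$, so H\"older's inequality yields
\[\iint_Sz(x)z(y)\le C\Big(\iint_S|\Lambda|\Big)^{p-1}\Big(\iint_{Y\times Y}m(x)m(y)(m(x)+m(y))^{p-1}\Big)^{2-p}.\]
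The last integral is at most $CM^{p+1}$. Thus the left-hand side of the claim is at most $C(\iint_S|\Lambda|)^\vartheta M^{p(1-\vartheta)}$, with $\vartheta=p(p-1)/2<1$, and we apply Young's inequality.
\end{proof}

\noindent
A {\em deformation} in $U$ is a family of diffeomorphisms $\Psi_h$ of $\R^N$, defined for small $|h|$ and smooth in $(h,x)$, such that $\Psi_0={\rm id}$, $\Psi_h={\rm id}$ outside a fixed compact subset of $U$, and the Jacobian $j_h=\det D\Psi_h$ is an {\em affine} function of $h$. The last requirement will remove $F$ from the second variation. We set $u^h=u\circ\Psi_h^{-1}$ and
\[V=\partial_h\Psi_h\big|_{h=0},\qquad V_2=\partial_h^2\Psi_h\big|_{h=0},\qquad H(x,y)=\partial_h^2\big[K(\Psi_hx,\Psi_hy)j_h(x)j_h(y)\big]_{h=0}.\]
Direct differentiation gives
\beq\label{Hb}
|H|\le C\Big(\frac{|\bar V|^2}{|x-y|^2}+\frac{|\bar V_2|}{|x-y|}+|\dv V(x)|^2+|\dv V(y)|^2\Big)K.
\eeq
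By a change of variables and dominated convergence, $h\mapsto[u^h]^p$ is of class $C^2$, and its second derivative at $0$ is $\iint|\bar u|^pH$.

\begin{lemma}\label{sv}
{\rm (Second variation)} Let $u$ be stable in $U$, and let $\Psi_h$ be a deformation in $U$. For all $\gamma\in C^\infty_c(\R^{2N})$ with $0\le\gamma\le K$,
\[4\iint|\bar u|^p\sum_{i,l=1}^N\partial_{x_i}\partial_{y_l}\big(\gamma\,V_i(x)V_l(y)\big)\le\iint|\bar u|^pH.\]
\end{lemma}

\begin{proof}
Let $\varphi_h$ be either $u^h\vee u^{-h}-u$ or $u^h\wedge u^{-h}-u$. Since $u$ is continuous in $U$ by Theorem \ref{bdd}, $\varphi_h\to0$ uniformly. We claim that
\beq\label{lm}
\liminf_{h\to0^+}h^{-2}\big(J(u+\varphi_h)-J(u)\big)\ge0.
\eeq
This is obvious under (S1). Under (S2), $\varphi_h/h\to\xi=\pm|V\cdot\nabla u|$ in $L^2$, and a.e.\ along subsequences. By the equation,
\[J(u+\varphi_h)-J(u)=\iint\Big(\frac{|\bar u+\bar\varphi_h|^p-|\bar u|^p}p-\bar u^{p-1}\bar\varphi_h\Big)K-\int_U\big(F(u+\varphi_h)-F(u)-f(u)\varphi_h\big).\]
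The first integrand is non-negative. By Fatou's lemma, the lower limit in \eqref{lm} is at least
\[\frac{p-1}2\iint|\bar u|^{p-2}\bar\xi^{\,2}K-\frac12\int_Uf'(u)\xi^2.\]
This is non-negative, by (S2) applied to the truncations of $\xi$. So \eqref{lm} holds.

The integral $\int_UF(u^h)=\int_UF(u)j_h$ is affine in $h$. Hence \eqref{lat} and \eqref{lm} give
\begin{align*}
\iint\Lambda(u^{-h},u^h)_-K&=p\big(J(u^h)+J(u^{-h})-J(u^h\vee u^{-h})-J(u^h\wedge u^{-h})\big)\\
&\le[u^h]^p+[u^{-h}]^p-2[u]^p+o(h^2)=h^2\iint|\bar u|^pH+o(h^2).
\end{align*}
The left-hand side is at least $-\iint\Lambda(u^{-h},u^h)\gamma$. After a change of variables, this equals
\[\iint|\bar u|^p\sum_{a,b\in\{-1,1\}}ab\,\gamma(\Psi_{ah}x,\Psi_{bh}y)\,j_{ah}(x)\,j_{bh}(y).\]
The sum is a mixed second difference. Divided by $h^2$, it converges uniformly, with supports in a fixed compact set, to $4\sum_{i,l}\partial_{x_i}\partial_{y_l}(\gamma V_i(x)V_l(y))$.
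\end{proof}

\section{Interior regularity}\label{sec3}

\noindent
We begin with a Caccioppoli inequality for stable solutions, valid in all dimensions.

\begin{theorem}\label{en}
{\rm (Energy estimate)} If $u$ is stable in $B_{2r}$, then $r^{-\kappa}\int_{B_r}e\le CE(u;r)$.
\end{theorem}

\begin{proof}
Assume for the moment that $u$ is stable in $B_4$, and set $I=\int_{B_4}e$. In Steps 1--3 we prove that, for all $\eps>0$,
\beq\label{abs}
\int_{B_1}e\le\eps I+C_\eps T(u).
\eeq
\noindent
{\em Step 1: almost monotonicity.} Let $|z|\le r\le1/16$ and $D_r=\{(x,y)\in B_3\times B_3:|x-y|<6r\}$. We claim that
\beq\label{mon}
\iint_{D_r}\Lambda(u,u(\cdot+z))_-\le Cr^{N+\sigma+2}I.
\eeq
Fix $\chi\in C^\infty_c(B_4)$ with $\chi=1$ in $B_{7/2}$. Then $\Psi_h(x)=x+h\chi(x)z$ is a deformation, and $\iint|\bar u|^pH\le Cr^2I$ by \eqref{Hb}. Given $\beta\in C^\infty_c(D_r)$ with $0\le\beta\le1$, the function
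\[\gamma(x,y)=(8r)^{-N-\sigma}\int_0^1\!\int_0^1\beta(x-tz,y-t'z)\,dt\,dt'\]
satisfies $0\le\gamma\le K$ and is supported where $\chi(x)=\chi(y)=1$. Moreover,
\[(8r)^{N+\sigma}(z\cdot\nabla_x)(z\cdot\nabla_y)\gamma=\beta(x-z,y-z)-\beta(x-z,y)-\beta(x,y-z)+\beta(x,y).\]
So Lemma \ref{sv} gives $-\iint\beta\,\Lambda(u,u(\cdot+z))\le Cr^{N+\sigma+2}I$. Taking the supremum over $\beta$, we get \eqref{mon}.
\vskip2pt
\noindent
{\em Step 2: a one-sided bound across many scales.} Let $\varrho_r\ge0$ be a standard mollifier supported in $B_r$, and $u_r=u*\varrho_r$. Set $m(t)=\min\{t,1/t\}^{\min\{s,1-s\}}$ and
\[I_r=\int_{B_3}\int_{\R^N}|\bar u|^pK\,m(|x-y|/r)\,dy\,dx,\qquad\text{so that}\qquad\sum_{i\in\N}I_{2^{-i}}\le CI.\]
Fix $\eta\in C^\infty_c(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. We claim that, for $r\le1/16$ and $\theta\in(0,1)$,
\beq\label{blk}
\int f(u)\,\eta\,(u_{\theta r}-u_r)\le CI_r+C_\theta r^2I.
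\eeq
The point is that the first constant does not depend on $\theta$. Put
\[q(y,z)=\min\big\{(u(y)-u(y+z))_+,\,(u(y)-u(y-z))_+\big\}.\]
For $x'\in B_{2+r}$, let $c$ be the mean of $u$ in $B_{4r}(x')$, and let
\[a(x')=\Big(\fint_{B_{4r}(x')}|u-c|^p\Big)^\frac1p,\qquad b(x')=\fint_{B_r}\fint_{B_{2r}(x')}q(y,z)\,dy\,dz.\]
Since $u(y)\le\max\{u(y+z),u(y-z)\}+q(y,z)$, averaging in $z\in B_r$ gives
\[u(y)-c\le Ca(x')+\fint_{B_r}q(y,z)\,dz\qquad\text{for $y\in B_{2r}(x')$.}\]
Let $x\in B_2$ and $x'\in B_r(x)$. We integrate the last inequality against $\varrho_{\theta r}(x-y)$ and use $|u_r(x)-c|\le Ca(x')$, obtaining
\beq\label{pt}
u_{\theta r}(x)-u_r(x)\le g(x'):=C\big(a(x')+\theta^{-N}b(x')\big).
\eeq
Extend $g$ by $0$ outside $B_{2+r}$. With $w=u(\cdot+z)-u$, we have both $q(y,z)\le w_-(y)$ and $q(y,z)\le w_+(y-z)$. Therefore
\[\Big(\fint_{B_{2r}(x')}q(y,z)\,dy\Big)^2\le C\fint_{B_{3r}(x')}\fint_{B_{3r}(x')}w_+(y)\,w_-(y')\,dy\,dy'.\]
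We apply Lemma \ref{el} with $S=\{w(y)>0>w(y')\}$ and $\eps=\theta^{Np}$, and then Jensen's inequality in $z$. This gives
\[g(x')^p\le Ca(x')^p+C_\theta\fint_{B_r}\fint_{B_{3r}(x')}\fint_{B_{3r}(x')}\Lambda(u,u(\cdot+z))_-\,dy\,dy'\,dz.\]
Now $\int_{B_{2+r}}a^p\le Cr^{-N}\int_{B_3}\int_{B_{8r}(x)}|\bar u|^p\,dy\,dx\le Cr^\sigma I_r$. Integrating in $x'$ and using \eqref{mon}, we find
\beq\label{gp}
r^{-\sigma}\|g\|_p^p\le CI_r+C_\theta r^2I.
\eeq
By \eqref{pt}, the function $\varphi=g*\varrho_r\in C^\infty_c(B_3)$ satisfies $\eta(u_{\theta r}-u_r)\le\varphi$. Also, $\|\varphi(\cdot+z)-\varphi\|_p\le C\min\{1,|z|/r\}\|g\|_p$. Since $f\ge0$, the equation and H\"older's inequality yield
\[\int f(u)\,\eta\,(u_{\theta r}-u_r)\le\langle u,\varphi\rangle\le(2I_r)^\frac{p-1}p\Big(\iint|\bar\varphi|^pK\,m(|x-y|/r)^{1-p}\Big)^\frac1p\le CI_r^\frac{p-1}p\,r^{-s}\|g\|_p.\]
Here we used $\int_0^\infty\min\{1,t\}^pm(t)^{1-p}t^{-1-\sigma}\,dt<\infty$. Young's inequality and \eqref{gp} prove \eqref{blk}.
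\vskip2pt
\noindent
{\em Step 3: summation.} Let $n\ge1$ and $l\ge4$ be integers, and $\theta=2^{-n}$. Among the $n$ numbers $2^{-l-1},\ldots,2^{-l-n}$ we can choose $r_0$ so that $\sum_{i\ge0}I_{\theta^ir_0}\le CI/n$. We sum \eqref{blk} over $r=\theta^ir_0$. The left-hand sides telescope, and $u_r\to u$ uniformly in $B_2$, so
\[\langle u,\eta u\rangle-\langle u,\eta u_{r_0}\rangle=\int f(u)\,\eta\,(u-u_{r_0})\le\Big(\frac Cn+C_n4^{-l}\Big)I.\]
Note that $\overline{\eta u}=\eta(x)\bar u+u(y)\bar\eta$, that $\iint|u(y)|^p|\bar\eta|^pK\le CT(u)$, and that $[\eta u_{r_0}]^p\le C_{n,l}T(u)$. By H\"older's inequality,
\[\int_{B_1}e\le\Big(\frac Cn+C_n4^{-l}\Big)I+C_{n,l}I^\frac{p-1}pT(u)^\frac1p.\]
Choosing first $n$ and then $l$ large, and using Young's inequality, we obtain \eqref{abs}.
\vskip2pt
\noindent
{\em Step 4: absorption.} We use a covering argument of Simon \cite{Si}. Let $u$ be stable in $B_2$, and let $M<\infty$ be the supremum of $r^\sigma\int_{B_r(y)}e$ over all balls with $B_{8r}(y)\subset B_2$. For such a ball, \eqref{abs} applied to $u(y+r\,\cdot)$ gives
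\[r^\sigma\int_{B_r(y)}e\le\eps r^\sigma\int_{B_{4r}(y)}e+C_\eps T(u).\]
We cover $B_{4r}(y)$ with at most $C$ balls of radius $r/2$ centered in it. These are admissible in the definition of $M$, so $M\le C\eps M+C_\eps T(u)$. For small $\eps$ we get $M\le CT(u)$, hence $\int_{B_1}e\le CT(u)$. Subtracting a constant from $u$ and scaling, we conclude.
\end{proof}

\noindent
We turn to dilations. We use the coordinates $x=e^t\omega$, $y=e^{t'}\omega'$, with $\omega,\omega'\in\mathbb S^{N-1}$, and set
\[\tau=t-t',\qquad\rho=2\cosh\tau-2\,\omega\cdot\omega',\qquad k=\rho^{-\frac{N+\sigma}2},\qquad d\Sigma=dt\,d\omega\,dt'\,d\omega'.\]
Then $K\,dx\,dy=W\,d\Sigma$ with $W=e^{\kappa(t+t')/2}k$. A dot denotes the derivative in $\tau$, or in $t$ for functions of $t$ alone. For $\kappa>0$ we set $b=\kappa/2$ and
\[P=(2\cosh b\tau-2)\,k-2\sigma\int_{|\tau|}^\infty\sinh(b\tau')\,k(\tau',\omega,\omega')\,d\tau'.\]
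Since the integrand is odd in $\tau'$, the kernel $P$ is smooth where $\rho>0$. Using $N+\sigma>2$, we have for $i=0,1,2$
\beq\label{Pb}
|\partial_\tau^iP|\le C\rho^{1-\frac i2}k\quad\text{if $|\tau|\le1$,}\qquad|\partial_\tau^iP|\le Ce^{-\sigma|\tau|}\quad\text{if $|\tau|\ge1$.}
\eeq
The restriction $N\le ps+2$ comes from the next lemma.

\begin{lemma}\label{ker}
If $0<\kappa\le2$, then $0\le-P\le4k$. Both inequalities are strict when $|\omega\cdot\omega'|<1$.
\end{lemma}

\begin{proof}
By evenness it suffices to consider $\tau\ge0$. For $\tau>0$, since $(N+\sigma)/2=\sigma+b$, we compute
\[\dot P=(N+\sigma)\,k\sinh(b\tau)\Big(1-\tanh\frac{b\tau}2\,\frac{2\sinh\tau}\rho\Big),\qquad\dot P+4\dot k=(N+\sigma)\,k\sinh(b\tau)\Big(1-\coth\frac{b\tau}2\,\frac{2\sinh\tau}\rho\Big).\]
From $b\le1$ and $2\cosh\tau-2\le\rho\le2\cosh\tau+2$ we get
\[\tanh\frac{b\tau}2\le\tanh\frac\tau2\le\frac{2\sinh\tau}\rho\le\coth\frac\tau2\le\coth\frac{b\tau}2.\]
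The two middle inequalities are strict if $|\omega\cdot\omega'|<1$. Thus $P$ is non-decreasing and $P+4k$ is non-increasing, strictly so in that case. Both tend to $0$ as $\tau\to\infty$.
\end{proof}

\noindent
For $u$ stable in $B_2$ and $j\ge0$, we set
\[E_j=E(u;2^{-j}),\qquad A_j=\{2^{-j-1}<|x|<2^{-j}\},\qquad d_j=\Big(\fint_{A_j}|u(2x)-u(x)|\,dx\Big)^p.\]
Since $u$ is H\"older continuous near $0$, the series $\sum_jE_j$ converges; we shall use this fact only qualitatively. Theorem \ref{en} gives
\beq\label{ej}
2^{j\kappa}\int_{B_{2^{-j}}}e\le CE_j\qquad\text{for all $j\ge0$.}
\eeq

\begin{theorem}\label{rad}
{\rm (Radial increments)} Assume \eqref{dim}, and let $u$ be stable in $B_2$. For all $\eps>0$,
\[\sum_{j\ge2}d_j\le\eps\sum_{j\ge0}E_j+C_\eps E_0.\]
\end{theorem}

\begin{proof}
Suppose first that $\kappa\le0$. Then $d_j\le C2^{j\kappa}\int_{A_j\cup A_{j-1}}e$, so $\sum_{j\ge2}d_j\le C\int_{B_1}e\le CE_0$.

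From now on, $\kappa>0$. Let $\ell=\log2$ and $n\ge4$. Choose $\zeta\in C^\infty_c(-(n+1)\ell,0)$ with $0\le\zeta\le1$, $\zeta=1$ in $[-n\ell,-\ell]$, and $|\dot\zeta|+|\ddot\zeta|\le C$. Set
\[\eta(t)=e^{-\kappa t/2}\zeta(t),\qquad\Psi_h(x)=\big(1+Nh\,\eta(\log|x|)\big)^\frac1Nx.\]
The Jacobian is $1+h(N\eta+\dot\eta)$, so $\Psi_h$ is a deformation in $B_2$, with $V=\eta x$ and $V_2=(1-N)\eta^2x$. It acts on the variable $t$ as
\beq\label{psi}
\psi_h(t)=t+h\eta(t)-\frac N2h^2\eta(t)^2+O(h^3).
\eeq
\noindent
{\em Case 1: $0<\kappa\le2$.} Write $H\,dx\,dy=\mathcal H\,d\Sigma$, so that $\mathcal H$ is the second derivative at $h=0$ of $W(\psi_h(t),\psi_h(t'))\dot\psi_h(t)\dot\psi_h(t')$. For a function $w(t)$, the first two $h$-derivatives of $w(\psi_h)\dot\psi_h$ at $0$ are $\partial_t(\eta w)$ and $\partial_t(\eta^2(\dot w-Nw))$. Therefore, with $k_\pm=e^{\pm b\tau}k$,
\beq\label{Hf}
\mathcal H=2\partial_t\partial_{t'}\big(\zeta(t)\zeta(t')k\big)+\partial_t\big(\zeta(t)^2(\dot k_--\sigma k_-)\big)-\partial_{t'}\big(\zeta(t')^2(\dot k_++\sigma k_+)\big).
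\eeq
If $t,t'\in(-n\ell,-\ell)$, this reduces to
\[\mathcal H=\ddot k_++\ddot k_--2\ddot k+\sigma(\dot k_+-\dot k_-)=\ddot P=-\partial_t\partial_{t'}P.\]
So the remainder $\mathcal R=\mathcal H+\partial_t\partial_{t'}(\zeta(t)\zeta(t')P)$ vanishes for such $t,t'$, and also for $t,t'>0$. For $|\tau|\le1$, \eqref{Hb} and \eqref{Pb} give $|\mathcal R|\le Ck$. For $|\tau|\ge1$, \eqref{Hf} and \eqref{Pb} give $|\mathcal R|\le Ce^{-\sigma|\tau|}$. In both cases $|\mathcal R|\,d\Sigma\le C\min\{|x|,|y|\}^{-\kappa}K\,dx\,dy$. By symmetry,
\[\int|\bar u|^p|\mathcal R|\,d\Sigma\le C\int_{B_{2^{-n}}}|x|^{-\kappa}e\,dx+C\int_{B_1}\int_{B_{1/2}^c}|x|^{-\kappa}|\bar u|^pK\,dy\,dx.\]
By \eqref{ej}, the first term tends to $0$ as $n\to\infty$, and the part of the second term with $|x|\ge1/4$ is at most $CE_0$. If $c$ is the mean of $u$ in $B_1$, the part with $|x|<1/4$ is at most $CE_0+C\int_{B_1}|x|^{-\kappa}|u-c|^p$. Comparing the means of $u$ on consecutive dyadic balls, we have
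\[\int_{B_1}|x|^{-\kappa}|u-c|^p\le C\sum_{j\ge0}2^{-j\sigma}\Big(\sum_{i\le j}E_i^\frac1p\Big)^p\le C\sum_{i\ge0}2^{-i\sigma/2}E_i.\]
Since $E_i\le2^{iN}E_0$, we conclude that for every $\eps'>0$
\beq\label{rem}
\limsup_{n\to\infty}\int|\bar u|^p|\mathcal R|\,d\Sigma\le\eps'\sum_{j\ge0}E_j+C_{\eps'}E_0.
\eeq
In the present coordinates, Lemma \ref{sv} says that
\beq\label{svc}
\int|\bar u|^p\,\partial_t\partial_{t'}\big(\zeta(t)\zeta(t')\Gamma\big)\,d\Sigma\le\int|\bar u|^p\,\mathcal H\,d\Sigma
\eeq
for all smooth $\Gamma$ with $0\le\Gamma\le4k$. (Take $\gamma\,dx\,dy=\frac14e^{\kappa(t+t')/2}\Gamma\,d\Sigma$, cut off outside the support of $\zeta(t)\zeta(t')$.)

Fix $\nu\in(0,1)$ and let $S_j=\{(x,y)\in A_j\times A_j:|\omega\cdot\omega'|<1-\nu\}$. Given $\beta\in C^\infty_c(S_2\cup\dots\cup S_{n-1})$ with $|\beta|\le1$, set
\[\Gamma_1(t,\omega,t',\omega')=\int_0^\ell\!\int_0^\ell\beta(t-a,\omega,t'-a',\omega')\,da\,da'.\]
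Then $|\Gamma_1|\le1$. On its support, $\zeta(t)=\zeta(t')=1$, $|\tau|\le2\ell$, and $|\omega\cdot\omega'|\le1-\nu$. By Lemma \ref{ker} and compactness there is $c_\nu>0$, independent of $n$ and $\beta$, such that $\Gamma=-P+c_\nu\Gamma_1$ satisfies $0\le\Gamma\le4k$.

This $\Gamma$ is singular at $\rho=0$, but \eqref{svc} still applies. Indeed, multiply $\Gamma$ by $\chi(\rho/r^2)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ in $[1,\infty)$. By \eqref{Pb}, the integrands on the left of \eqref{svc} are dominated by a multiple of $|\bar u|^pk$ on a fixed compact set, so we can let $r\to0$. As in the proof of \eqref{mon}, we obtain
\[-c_\nu\int\beta\,\Lambda(u,u(2\,\cdot))\,d\Sigma=c_\nu\int|\bar u|^p\,\partial_t\partial_{t'}\Gamma_1\,d\Sigma\le\int|\bar u|^p\,\mathcal R\,d\Sigma.\]
Taking the supremum over $\beta$, we get
\beq\label{La}
c_\nu\sum_{j=2}^{n-1}\int_{S_j}|\Lambda(u,u(2\,\cdot))|\,d\Sigma\le\int|\bar u|^p|\mathcal R|\,d\Sigma.
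\eeq
We endow $A_j$ with the normalized measure $dt\,d\omega$, which is comparable to the normalized Lebesgue measure, and set $w=u(2\,\cdot)-u$. The measure of $(A_j\times A_j)\setminus S_j$ does not depend on $j$, and it tends to $0$ with $\nu$ because $N\ge2$. Since $\int_{A_j}|w|^p\le CE_{j-1}$, H\"older's inequality shows that this set contributes an arbitrarily small multiple of $E_{j-1}^{2/p}$ to $(\int_{A_j}|w|)^2$. On $S_j$ we use Lemma \ref{el}. Thus, for a suitable $\nu=\nu(\eps)$,
\[d_j\le\frac\eps2E_{j-1}+C_\eps\int_{S_j}|\Lambda(u,u(2\,\cdot))|\,d\Sigma.\]
We sum over $j$, and use \eqref{La} and then \eqref{rem} with $\eps'$ small in terms of $\eps$. This settles Case 1.
\vskip2pt
\noindent
{\em Case 2: $p\le2$ and $0<\kappa<4\sigma$.} There are a separable Hilbert space $\mathsf H$ and a map $\iota:\R\to\mathsf H$ such that
\[|\iota(a)-\iota(a')|^2=|a-a'|^p.\]
For $p=2$ take the identity. For $p<2$ take a multiple of $a\mapsto(\xi\mapsto e^{ia\xi}-1)$, with $\mathsf H=L^2(\R,|\xi|^{-1-p}d\xi)$; this is Schoenberg's embedding \cite{Sc}. So $[u]^p=\iint|\overline{\iota(u)}|^2K$ is a quadratic energy of order $\sigma/2<1$.

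For $Z=(x,y)\in\R^N\times(0,\infty)$, let
\[G(x,y)=c_{N,\sigma}\int_{\R^N}\frac{y^\sigma\,\iota(u(x-z))}{(y^2+|z|^2)^\frac{N+\sigma}2}\,dz,\]
where the kernel is normalized to have integral $1$. We recall from \cite{CS} that $G$ minimizes $\mathcal D(G)=\int y^{1-\sigma}|\nabla G|^2\,dZ$ among maps with the same trace, and that the minimum is a fixed multiple $c_0$ of the quadratic energy of the trace. This holds for scalar functions, hence for each coordinate in an orthonormal basis of $\mathsf H$.

The gradient of the kernel has zero mean in $z$ and is bounded by $Cy^{\sigma-1}(y+|z|)^{-N-\sigma}$. So the Cauchy--Schwarz inequality gives
\[y^{1-\sigma}|\nabla G(x,y)|^2\le Cy^{\frac\sigma2-1}\int_{\R^N}\frac{|u(x-z)-u(x)|^p}{(y+|z|)^{N+3\sigma/2}}\,dz.\]
Integrating in $y$, we find
\beq\label{Ge}
\int_0^\infty y^{1-\sigma}|\nabla G(x,y)|^2\,dy\le Ce(x).
\eeq
Extend $\Psi_h$ to the half-space by the same formula, with $Z$ in place of $x$. Then $c_0[u^h]^p\le\mathcal D(G\circ\Psi_h^{-1})$, with equality at $h=0$; a comparison of this type appears in \cite{CFS}. By Lemma \ref{sv} with $\gamma=0$, the second derivative at $0$ of the left-hand side is non-negative. So the same is true of the right-hand side. In polar coordinates $Z=e^t\Theta$, with $d\mu=\Theta_{N+1}^{1-\sigma}\,d\Theta\,dt$,
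\[\mathcal D(G\circ\Psi_h^{-1})=\int e^{\kappa\psi_h}\Big(\frac{|\partial_tG|^2}{\dot\psi_h}+\dot\psi_h|\nabla_\Theta G|^2\Big)\,d\mu.\]
Differentiating twice by means of \eqref{psi}, we obtain
\[0\le\int e^{\kappa t}\big((\kappa\eta-\dot\eta)^2-\kappa N\eta^2+2N\eta\dot\eta+\dot\eta^2\big)|\partial_tG|^2\,d\mu-\sigma\int\partial_t(\zeta^2)\,|\nabla_\Theta G|^2\,d\mu.\]
For $t\in(-n\ell,-\ell)$, the first coefficient equals $-\frac\kappa2(4\sigma-\kappa)<0$, and the second vanishes. In the two shells where $\zeta$ is not constant, both coefficients are bounded. By \eqref{Ge} and \eqref{ej}, these shells contribute at most $C(E_0+E_n)$. Letting $n\to\infty$, we get
\beq\label{Gt}
\int_{\{|Z|<1/2\}}|\partial_tG|^2\,d\mu\le CE_0.
\eeq
For $j\ge3$, set $Y(Z)=G(2^{1-j}Z)-G(2^{-j}Z)$ in $A_0\times(0,1)$. Let $a\in(0,1)$. Comparing $Y(x,0)$ with $Y(x,y)$ for $y\in(a/2,a)$, we have
\[|u(2^{1-j}x)-u(2^{-j}x)|^p=|Y(x,0)|^2\le Ca^\sigma\int_0^1y^{1-\sigma}|\partial_yY|^2\,dy+C_a\int_0^1y^{1-\sigma}|Y|^2\,dy.\]
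We integrate over $A_0$. For the first term we use \eqref{Ge} and \eqref{ej}, and in the second we write $Y$ as an integral of $\partial_tG$. This yields
\[d_j\le Ca^\sigma E_{j-1}+C_a\int_{\{2^{-j-1}<|Z|<2^{2-j}\}}|\partial_tG|^2\,d\mu.\]
Since $d_2\le CE_0$, the claim follows from \eqref{Gt} by summing over $j$ and taking $a$ small.
\end{proof}

\noindent
Small radial increments force the oscillation to decay, because a self-similar super-solution is constant.

\begin{lemma}\label{dec}
There exist $L,M\in\N$, depending only on $N,p,s$, such that every $u$ which is stable in $B_2$ satisfies
\[E_L\le\frac12E_0+M\sum_{j=2}^Md_j.\]
\end{lemma}

\begin{proof}
Fix $L$, to be chosen below, and suppose that for every $n$ the inequality with $M=n$ fails for some stable $u_n$. Since $E_L\le2^{LN}E_0$, we have $E_0(u_n)>0$, and we may normalize so that $E_0(u_n)=T(u_n)=1$. Then $E_L(u_n)>1/2$, and $d_j(u_n)\to0$ for every $j\ge2$. By Theorem \ref{en}, $(u_n)$ is bounded in $W^{s,p}(B_1)$. Along a subsequence, $u_n\to v$ in $L^p(B_1)$, and
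\beq\label{ss}
v(2x)=v(x)\quad\text{for a.e.\ $x\in B_{1/4}$.}
\eeq
Each $u_n$ is a super-solution, and its tails at radius $1/4$ are bounded by H\"older's inequality. Theorem \ref{sup}\,(i) with $R=1/2$ gives $u_n\ge-C$ in $B_{1/4}$. By \eqref{ss}, the number $m=\operatorname{ess\,inf}_{B_r}v$ does not depend on $r\le1/2$, and $|m|\le C$.

Now $(u_n-m)_-\to0$ in $L^p(B_{1/2})$. Applying Theorem \ref{sup}\,(i) to $u_n-m$, with $\eps$ arbitrary, we see that $m_n=\inf_{B_{1/4}}u_n$ satisfies $\liminf_nm_n\ge m$. On the other hand, convergence in $L^p$ implies $\limsup_n\inf_{B_r}u_n\le m$ for all $r\le1/2$. Hence $\inf_{B_r}u_n\to m$ for all $r\le1/4$. We apply Theorem \ref{sup}\,(ii) to $u_n-m_n$ with $R=1/4$, and let $n\to\infty$:
\[\Big(\fint_{B_r}(v-m)^q\Big)^\frac1q\le Cr^\frac\sigma{p-1}\qquad\text{for $r\le1/16$.}\]
By \eqref{ss}, the left-hand side takes the same value for all $r=2^{-j}$, $j\ge1$. So $v=m$ in $B_{1/2}$, and
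\[\limsup_{n\to\infty}E_L(u_n)\le2^{-L\sigma}\limsup_{n\to\infty}\int_{B_{1/2}^c}\frac{|u_n-m|^p}{|y|^{N+\sigma}}\,dy\le C2^{-L\sigma}.\]
The constant is independent of $L$, so we reach a contradiction for $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The energy estimate is contained in Theorem \ref{en}. Assume \eqref{dim}. We apply Lemma \ref{dec} to $u(2^{-i}\,\cdot)$ and sum over $i\ge0$:
\[\sum_{i\ge L}E_i\le\frac12\sum_{i\ge0}E_i+M^2\sum_{j\ge2}d_j.\]
Now use Theorem \ref{rad} with $\eps=1/(4M^2)$. Since $\sum_iE_i<\infty$ and $\sum_{i<L}E_i\le CE_0$, we obtain $\sum_{i\ge0}E_i\le CE_0$.

By scaling, the sums $Q_j=\sum_{i\ge j}E_i$ satisfy $Q_j\le CE_j=C(Q_j-Q_{j+1})$ for all $j$. So they decay geometrically, and $E_j\le C2^{-jp\alpha}E_0$ for some $\alpha\in(0,1)$ depending only on $N,p,s$. We apply this to $u(x_0+\cdot/2)$ with $x_0\in B_1$, and get
\[\inf_{c\in\R}\fint_{B_r(x_0)}|u-c|^p\le Cr^{p\alpha}T(u)\qquad\text{for all $r\le1/2$.}\]
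Campanato's characterization of H\"older spaces gives the conclusion.
\end{proof}

\section{Boundary regularity and conclusion}\label{sec4}

\noindent
From now on, $\Omega$ and $f$ are as in Theorem \ref{ext}, and $f$ is extended by $f(0)$ to negative arguments. We set $\delta(x)={\rm dist}(x,\Omega^c)$ and $\Omega_\rho=\{x\in\Omega:\delta(x)<\rho\}$. Let $\psi\in W^{s,p}_0(\Omega)$ solve $\psl\psi=1$. By Theorems \ref{bdd} and \ref{sup}\,(ii), $\psi$ is continuous and $0<\psi\le C_\Omega\delta^s$ in $\Omega$.
\vskip2pt
\noindent
We shall pass to the limit in the equation by the following remark. If $(v_n)$ is bounded in $W^{s,p}_0(\Omega)$ and $v_n\to v$ a.e., then $\bar v_n^{p-1}\to\bar v^{p-1}$ weakly in $L^{p/(p-1)}(K\,dx\,dy)$, so
\beq\label{cv}
\langle v_n,\varphi\rangle\to\langle v,\varphi\rangle\qquad\text{for all $\varphi\in W^{s,p}_0(\Omega)$.}
\eeq
Define $v_0=0$, and let $v_{n+1}\in W^{s,p}_0(\Omega)$ solve $\psl v_{n+1}=\lambda f(v_n)$. By comparison, $(v_n)$ is non-decreasing and lies below every bounded super-solution of \eqref{bvp} in $W^{s,p}_0(\Omega)$. If such a super-solution exists, then by \eqref{cv} the sequence converges to the least bounded solution $u_\lambda$. Since $\psi$ is a super-solution for small $\lambda$, we have $\lambda^*>0$. Moreover, $u_\lambda$ exists for all $\lambda\in(0,\lambda^*)$, is non-decreasing in $\lambda$, and is continuous and positive in $\Omega$.

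\begin{lemma}\label{app}
{\rm (Approximation by local minimizers)} Let $\lambda\in(0,\lambda^*)$. For each $\mu\in(0,\lambda)$ there is a solution $w_\mu$ of \eqref{bvp} with parameter $\mu$ which satisfies {\rm (S1)} in $\Omega$ and $0\le w_\mu\le u_\lambda$. Moreover, $w_\mu\to u_\lambda$ a.e.\ as $\mu\uparrow\lambda$.
\end{lemma}

\begin{proof}
Let $\tilde F(x,t)=\int_0^tf(\min\{r,u_\lambda(x)\})\,dr$. The integrand is bounded, so the functional $\frac1p[w]^p-\mu\int_\Omega\tilde F(x,w)$ has a global minimizer $w_\mu$ in $W^{s,p}_0(\Omega)$. With $a=(\mu/\lambda)^{1/(p-1)}<1$, we have
\[0\le\psl w_\mu\le\mu f(u_\lambda)=\psl(au_\lambda).\]
Hence $0\le w_\mu\le au_\lambda$, and $w_\mu$ solves \eqref{bvp} with parameter $\mu$. On each compact subset of $\Omega$, the difference $u_\lambda-w_\mu\ge(1-a)u_\lambda$ is bounded away from $0$. So uniformly small perturbations supported there do not reach the truncation, and (S1) holds.

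By \eqref{cv}, the increasing limit of $u_\mu$ as $\mu\uparrow\lambda$ is a bounded solution with parameter $\lambda$. It lies below $u_\lambda$, hence equals $u_\lambda$. Finally, $u_\mu\le w_\mu\le u_\lambda$.
\end{proof}

\noindent
By Fatou's lemma and pointwise convergence, the estimates of Theorem \ref{main}, suitably scaled, therefore hold for $u_\lambda$ in every ball $B_{2r}(x)\subset\Omega$. Convexity of $\Omega$ enters only in the next lemma.

\begin{lemma}\label{ref}
{\rm (Reflection)} There is $\rho>0$, depending only on $\Omega$, with the following property. For every $x\in\Omega_\rho$ there is a ball $B\subset\Omega\setminus\Omega_\rho$ of radius $\rho$ such that $u_\lambda(x)\le\inf_Bu_\lambda$ for all $\lambda\in(0,\lambda^*)$.
\end{lemma}

\begin{proof}
Let $R>0$ be such that $\Omega$ has an interior tangent ball of radius $R$ at every boundary point. Then $\Omega$ is a union of balls of radius $R$. For $|\nu|=1$, let $h(\nu)=\sup_{y\in\Omega}y\cdot\nu$. Consider a half-space
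\beq\label{half}
\Pi=\{y:y\cdot\nu>a\},\qquad a\ge h(\nu)-R,
\eeq
and let $y^*$ be the reflection of $y$ across $\partial\Pi$. The center of any ball of radius $R$ contained in $\Omega$ lies outside $\Pi$. Hence $y\in\Omega\cap\Pi$ implies $y^*\in\Omega$.

We claim that $u_\lambda(y)\le u_\lambda(y^*)$ in $\Pi$. It suffices to prove this for the iterates $v_n$, and it is trivial for $v_0$. Assume it for $v_n$. Set $v=v_{n+1}\ge0$, $v^*(y)=v(y^*)$, and $g=\lambda f(v_n)\chi_\Omega$, so that $g(y)\le g(y^*)$ in $\Pi$. Let $\tilde v$ be the polarization of $v$, equal to $v\wedge v^*$ in $\Pi$ and to $v\vee v^*$ in $\Pi^c$. Then $\tilde v=0$ in $\Omega^c$ and $\int g\tilde v\ge\int gv$. By \eqref{lat},
\[[v]^p-[\tilde v]^p=\iint_{\Pi\times\Pi}\Lambda(v,v^*)_-\,\big(K(x,y)-K(x,y^*)\big)\,dx\,dy\ge0.\]
Since $v$ is the unique minimizer of $\frac1p[w]^p-\int gw$ in $W^{s,p}_0(\Omega)$, we get $\tilde v=v$. This proves the claim.

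Let $D={\rm diam}(\Omega)$ and $\rho=R^2/(16D)\le R/32$. Given $x\in\Omega_\rho$, place the origin at a nearest boundary point, and let $\nu_0$ be the outer normal there. By convexity, $h(\nu_0)=0$. The ball $B=B_\rho(-R\nu_0)$ is contained in $\Omega\setminus\Omega_\rho$. For $z\in B$, set $\nu=(x-z)/|x-z|$ and $a=x\cdot\nu-|x-z|/2$. Then $|\nu-\nu_0|\le4\rho/R$, so
\[h(\nu)\le\frac{4D\rho}R=\frac R4,\qquad a\ge-\frac R2-2\rho\ge h(\nu)-R.\]
Thus \eqref{half} holds, with $x\in\Pi$ and $x^*=z$. Hence $u_\lambda(x)\le u_\lambda(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $\lambda\in(0,\lambda^*)$, $u=u_\lambda$, and $M=\|u\|_{L^p(\Omega)}$. Fix $\eta\in C^\infty_c(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ in $\Omega\setminus\Omega_\rho$. The energy estimate and a covering argument give $\int_{{\rm supp}\,\eta}e\le C_\Omega M^p$. By H\"older's inequality, as in Step 3 of Theorem \ref{en},
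\[\lambda\int f(u)\eta=\langle u,\eta\rangle\le C_\Omega M^{p-1},\qquad\lambda\int f(u)u\,\eta=\langle u,\eta u\rangle\le C_\Omega M^p.\]
Since $f$ is non-decreasing, Lemma \ref{ref} implies
\beq\label{strip}
u\le C_\Omega M\qquad\text{and}\qquad\lambda f(u)\le C_\Omega M^{p-1}\qquad\text{in $\Omega_\rho$.}
\eeq
Altogether,
\beq\label{gl}
\lambda\int_\Omega f(u)\le C_\Omega M^{p-1},\qquad[u]^p=\lambda\int_\Omega f(u)u\le C_\Omega M^p.
\eeq
Let $\lambda_n\uparrow\lambda^*$ and $M_n=\|u_{\lambda_n}\|_{L^p(\Omega)}$, and suppose that $\lambda_n\to\infty$ or $M_n\to\infty$. By \eqref{gl}, along a subsequence $z_n=u_{\lambda_n}/M_n$ converges in $L^p(\Omega)$ and a.e.\ to some $z\ge0$ with $\|z\|_{L^p(\Omega)}=1$. Since $\inf_{t>0}f(t)/t^{p-1}>0$ and $f(t)/t^{p-1}\to\infty$, in both cases
\[\lambda_nM_n^{1-p}f(M_nz_n)\to\infty\qquad\text{a.e.\ in $\{z>0\}$.}\]
By Fatou's lemma, this contradicts the first inequality in \eqref{gl}. Therefore $\lambda^*<\infty$, and the functions $u_\lambda$ are bounded in $L^p(\Omega)$. By \eqref{gl} they are bounded in $W^{s,p}_0(\Omega)$, so $u^*\in W^{s,p}_0(\Omega)$. Using \eqref{cv} and monotone convergence, we get $\langle u^*,\varphi\rangle=\lambda^*\int f(u^*)\varphi$ for all non-negative $\varphi\in W^{s,p}_0(\Omega)$, hence for all $\varphi\in W^{s,p}_0(\Omega)$. This proves (i).
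\vskip2pt
\noindent
Now assume \eqref{dim}. The interior H\"older estimate gives $u\le C_\Omega M$ in $\Omega\setminus\Omega_\rho$, where $\psi$ is bounded away from $0$. By \eqref{strip}, for $C_\Omega$ large enough,
\[\begin{cases}
\psl u\le\psl(C_\Omega M\psi) & \text{weakly in $\Omega_\rho$}\\
u\le C_\Omega M\psi & \text{in $\Omega_\rho^c$.}
\end{cases}\]
The comparison principle then yields
\beq\label{ds}
0\le u\le C_\Omega M\delta^s\qquad\text{in $\R^N$.}
\eeq
We may assume $\alpha\le s/2$. Let $x\in\Omega$ and $r=\delta(x)/2$. Since $\Omega$ is bounded, \eqref{ds} implies $u(y)\le C_\Omega M(r+|y-x|)^{s/2}$ for all $y$. The H\"older estimate in $B_{2r}(x)$ gives
\[[u]_{C^\alpha(B_r(x))}\le Cr^{-\alpha}\Big(r^\sigma\int_{\R^N}\frac{u(y)^p}{(r+|y-x|)^{N+\sigma}}\,dy\Big)^\frac1p\le C_\Omega Mr^{\frac s2-\alpha}\le C_\Omega M.\]
If instead $|x-y|\ge r$, then $\delta(x),\delta(y)\le3|x-y|$, and $|u(x)-u(y)|\le C_\Omega M|x-y|^s$ by \eqref{ds}. Hence $\|u_\lambda\|_{C^\alpha(\overline\Omega)}\le C_\Omega M$. As $M$ stays bounded when $\lambda\uparrow\lambda^*$, we conclude that $u^*\in C^\alpha(\overline\Omega)$.
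\end{proof}

\begin{remark}
Under \eqref{dim}, the reaction $\lambda^*f(u^*)$ is bounded. So the whole theory for bounded right-hand sides applies to the extremal solution. In particular, by \cite{IMS2,IM1}, the quotient $u^*/\delta^s$ has a H\"older continuous extension to $\overline\Omega$.
\end{remark}

\end{document}
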